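\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\rr}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cnt}{Cont}
\DeclareMathOperator{\Des}{Des}
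\DeclareMathOperator{\Pas}{Pas}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Var}{Var}

\title{Log-concavity defects and a variance inequality for greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak proved that weighted numbers of feasible words in an interval
greedoid are log-concave, under six conditions imposed on all shorter words.
We replace three of these conditions by the positive semidefiniteness of an
explicit matrix at words of a single length, and we strengthen the conclusion
to a variance inequality of Brascamp--Lieb type.  This gives an exact
variational formula for the log-concavity defect.  For log-modular weights
it gives a sharp explicit lower bound on the defect, with equality conditions.

None of the remaining assumptions can be removed.  Among antimatroids, a
hereditary form of our theorem characterizes the poset antimatroids.
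\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
A log-concave inequality says that a certain difference, the \emph{defect},
is nonnegative.  Once this is known for a large class of objects, two
questions remain:

\smallskip
\noindent\qquad $\circ$ \ How large is the defect?

\noindent\qquad $\circ$ \ Which of the assumptions are responsible for its sign?
\smallskip

\noindent
We take up both questions for the main theorem of Chan and Pak
\cite[Thm~1.31]{CP}, which concerns interval greedoids.  Two special cases
need little notation, so we present them first.  The general results are
Theorems~\ref{t:main} and~\ref{t:harm}.

\subsection{Matroids}\label{ss:matroids}
Let $\cM$ be a matroid on a finite set $X$, let $\om:X\to\rr_{>0}$, and
put $\om(S):=\prod_{x\in S}\om(x)$.  Denote by $I(k)$ the total weight of
the independent sets of size~$k$, and by $I_F(k)$ the same quantity for the
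restriction $\cM|F$.  For $1\le k\le\rk(\cM)$, let
\[
\delta_k(\cM)\,:=\,\frac{I(k)^2}{I(k-1)}\,-\,\Bigl(1+\frac1k\Bigr)\,I(k+1).
\]

\begin{thm}[Refined log-concavity for matroids, {\cite[Thm~1.6]{CP}}]\label{t:CP-matroid}
Let $1\le k<\rk(\cM)$, and suppose that every independent set of size $k-1$
lies in at most $p$ flats of rank~$k$.  Then
\[
\delta_k(\cM)\,\ge\,\frac{I(k)^2}{p\,I(k-1)}\,.
\]
\end{thm}

One can always take $p=|X|-k+1$.  This gives the strong Mason inequality
of \cite{ALOV,BH}.

\begin{thm}[Superadditivity for matroids]\label{t:matroid}
Let $1\le k\le\rk(\cM)$, and let $F_1,\dots,F_m$ be flats of rank at
least~$k$ whose pairwise intersections have rank less than~$k$.  Then
\begin{equation}\label{eq:super}
\delta_k(\cM)\,\ge\,\delta_k(\cM|F_1)+\dots+\delta_k(\cM|F_m).
\end{equation}
Equality holds \underline{if and only if} every independent $k$-set lies
in some~$F_i$, and the sum
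$\sum_{i\,:\,S\subseteq F_i}I_{F_i}(k)/I_{F_i}(k-1)$ is the same for all
independent sets $S$ of size $k-1$.
\end{thm}

For the family of all flats $H$ of rank $k$, this reads
\begin{equation}\label{eq:flats}
\frac{I(k)^2}{I(k-1)}\ \ge\ \Bigl(1+\frac1k\Bigr)\,I(k+1)\,+\,
\sum_{H}\frac{I_H(k)^2}{I_H(k-1)}\,.
\end{equation}
Since $\sum_H I_H(k)=I(k)$ and $\sum_H I_H(k-1)\le p\,I(k-1)$,
Theorem~\ref{t:CP-matroid} follows by the Cauchy--Schwarz inequality.
The summand in \eqref{eq:flats} cannot be replaced by any larger function of
the weighted matroid $\cM|H$, because equality holds when $\rk(\cM)=k$.
A recent inequality of Dong, Liu and Mao~\cite{DLM} gives another route
to~\eqref{eq:flats}, see~\S\ref{ss:hist-flats}.

\begin{ex}[Forests, and simple matroids]
For the graphic matroid of $K_5$ with unit weights, we have $I(2)=45$,
$I(3)=110$ and $I(4)=125$, so $\delta_3\approx102.2$.  The strong Mason
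inequality gives the lower bound $33.6$, and Theorem~\ref{t:CP-matroid}
gives $89.6$.  Inequality~\eqref{eq:flats} gives
$5\cdot\frac{16^2}{15}+10\cdot\frac{3^2}{6}\approx100.3$.

For $k=2$ and unit weights, \eqref{eq:flats} is an equality for every simple
matroid, since $\sum_{H\ni x}(|H|-1)=|X|-1$ for all~$x$.
\end{ex}

\subsection{Poset antimatroids}\label{ss:posets}
Let $(X,\prec)$ be a finite poset with weights $\om:X\to\rr_{>0}$.  Write
$e(S)$ for the number of linear extensions of a lower ideal~$S$, and let
$L(k):=\sum e(S)\,\om(S)$, summed over lower ideals of size~$k$.
By \cite[Thm~1.26]{CP}, this sequence is log-concave provided that
\begin{equation}\label{eq:CM}\tag{CM}
\om(x)\ \ge\sum_{y\text{ covers }x}\om(y)\qquad\text{for all }x\in X.
\end{equation}
For a maximal element $x$ of a lower ideal $S$, let
$d(S,x):=\om(x)-\sum_y\om(y)$, where $y$ runs over the minimal elements of
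$X\smallsetminus S$ which cover~$x$.  Condition \eqref{eq:CM} makes all
these numbers nonnegative.  We need this for ideals of one size only.

\begin{thm}[Defect bound for poset antimatroids]\label{t:poset}
Let $1\le k<|X|$, and suppose that $d(S,x)\ge0$ for all lower ideals $S$ of
size $k$ and all $x\in\max(S)$.  Then
\[
\frac{L(k)^2}{L(k-1)}-L(k+1)\ \ge\ \sum_{|S|=k}\om(S)\,e(S)^2
\Biggl(\,\sum_{x\in\max(S)}\frac{e(S-x)}{d(S,x)}\Biggr)^{-1},
\]
where an ideal $S$ with some $d(S,x)=0$ contributes zero.
\end{thm}

In particular, if these numbers $d(S,x)$ are all at least $\varepsilon\ge0$, then
$L(k+1)/L(k)\le L(k)/L(k-1)-\varepsilon$.  An antichain with unit weights
attains this bound.

\subsection{Interval greedoids}\label{ss:greedoids}
Let $\cG=(X,\cL)$ be an interval greedoid (see Section~\ref{s:def}), and fix
$1\le k<\rk(\cG)$.  Let $q:\cL\to\rr_{>0}$ be a weight function, extended by
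zero to infeasible words.  Denote by $\cL_j$ the set of feasible words of
length~$j$, and put
\[
q_j(\al)\,:=\sum_{\be\,:\,|\al\be|=j}q(\al\be),\qquad
L(j):=q_j(\varnothing),\qquad
\Delta\,:=\,\frac{L(k)^2}{L(k-1)}-L(k+1).
\]

\begin{thm}[Log-concavity for interval greedoids, {\cite[Thm~1.31]{CP}}]\label{t:CP}
If $q$ is $k$-admissible, then $\Delta\ge0$.
\end{thm}

Admissibility is a list of six properties, required at all words of length
less than~$k$, see~\S\ref{ss:admissible}.  We replace three of them by a
single condition.

For $\al\in\cL$, let $\Cnt(\al):=\{x:\al x\in\cL\}$ be the set of
\emph{continuations}.  The \emph{descendants} of a continuation $x$ form the set
$\Des_\al(x):=\Cnt(\al x)\smallsetminus\Cnt(\al)$.  Let
\[
w_\al(x):=\frac{q(\al x)}{q(\al)}\,,\qquad A(\al):=\sum_{x\in\Cnt(\al)}w_\al(x).
\]
For $|\al|\le k-1$, define a matrix $\bN_\al$ indexed by $\Cnt(\al)$:
\begin{equation}\label{eq:N}
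\bN_\al(x,y):=q_{k+1}(\al xy)\quad\text{for }x\ne y,\qquad
\bN_\al(x,x):=\sum_{z\in\Des_\al(x)}q_{k+1}(\al xz).
\end{equation}
Our condition is the following \emph{curvature property}:
\begin{equation}\label{eq:Curv}\tag{Curv}
\bD_\al\,:=\,w_\al w_\al^{\mathsf T}-\frac{1}{q(\al)}\,\bN_\al
\quad\text{is positive semidefinite for all }\al\in\cL_{k-1}.
\end{equation}

A \emph{swap} changes a feasible word $\al xy\be$ with $y\in\Cnt(\al)$ into
$\al yx\be$.  A function on $\cL_j$ is \emph{symmetric} if it is invariant
under swaps; every function of the set of letters is an example.  We call
$q$ \emph{$k$-concave} if it satisfies \eqref{eq:Curv}, is symmetric on
$\cL_k$ and $\cL_{k+1}$, and two structural properties from \cite{CP} hold, see
Definition~\ref{d:concave}.  These two properties are automatic for matroids,
discrete polymatroids and poset antimatroids.  Every $k$-admissible weight
function is $k$-concave (Proposition~\ref{p:admissible}).

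The expectation and variance of a function on $\cL_j$ refer to the probability
distribution $q/L(j)$.  For $f:\cL_{k-1}\to\rr$ and $g:\cL_k\to\rr$, define
the \emph{gradient} at $\al\in\cL_{k-1}$ and the \emph{energy} by
\[
\nabla_\al(x):=w_\al(x)\bigl(f(\al)-g(\al x)\bigr),\qquad
\cE(f,g):=\frac1{L(k-1)}\sum_{\al\in\cL_{k-1}}q(\al)\,\bD_\al^{-1}[\nabla_\al].
\]
Here $\bD^{-1}[b]:=\sup_u\bigl(2\ip bu-\ip u{\bD u}\bigr)\in[0,\infty]$,
which equals $\ip b{\bD^{-1}b}$ when $\bD$ is positive definite.

\begin{thm}[Variance inequality for interval greedoids, first main theorem]\label{t:main}
Let $\cG$ be an interval greedoid, let $1\le k<\rk(\cG)$, and let $q$ be
$k$-concave.  For every $f:\cL_{k-1}\to\rr$ and every symmetric
$g:\cL_k\to\rr$, we have
\begin{equation}\label{eq:BL}
\Var f\ \le\ \cE(f,g).
\end{equation}
Moreover, with the maximum taken over all such pairs,
\begin{equation}\label{eq:var}
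\Delta\ =\ \max_{f,\,g}\ \Bigl\{\,2L(k)\,\bigl(\Ex f-\Ex g\bigr)\,+\,
L(k-1)\,\bigl(\Var f-\cE(f,g)\bigr)\Bigr\}.
\end{equation}
\end{thm}

The pair $f=g=0$ gives $\Delta\ge0$.  Thus Theorem~\ref{t:CP} holds for all
$k$-concave weights, and every other pair gives its own bound on the defect.

\begin{ex}[Ideals with a quota]\label{ex:quota}
In the setting of \S\ref{ss:posets}, assume \eqref{eq:CM}.  Let $U$ be an upper
ideal, let $a_0\ge a_1\ge\cdots$ be a positive log-concave sequence, and give
a word with letter set $S$ the weight $\om(S)\,a_{|S\cap U|}$.  In general this
weight violates the log-modularity required in~\cite{CP}.

Suppose $\al\in\cL_{k-1}$ has $j$ letters in~$U$.  Let
$\rho:=a_ja_{j+2}/a_{j+1}^2\le1$, and let $v$ be the vector $w_\al$ with the
entries outside $U$ set to zero.  Descendants of letters in $U$ lie in~$U$,
so \eqref{eq:CM} shows that $\bD_\al-(1-\rho)\,vv^{\mathsf T}$ is a
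nonnegative diagonal matrix.  Hence \eqref{eq:Curv} holds, and the sequence
$\sum_{|S|=k}e(S)\,\om(S)\,a_{|S\cap U|}$ is log-concave.  Taking
$a_j=\varepsilon^{\max(j-m,0)}$ and $\varepsilon\to0$, we see that the
log-concave inequalities survive if we count only the ideals with at most $m$
elements in~$U$.
\end{ex}

\subsection{Log-modular weights}
Continuations $x,y$ of $\al$ are \emph{parallel} if $\al xy\notin\cL$.  We say
that $q$ is \emph{log-modular} if $q(\al)\,q(\al xy)=q(\al x)\,q(\al y)$ for all
$\al\in\cL_{k-1}$ and all nonparallel $x,y\in\Cnt(\al)$.  Products of letter
weights have this property.  Define the \emph{drop} of a word $\al x\in\cL_k$ by
\[
d(\al x)\,:=\,A(\al)-A(\al x).
\]
For log-modular weights, condition \eqref{eq:Curv} in the definition of
$k$-concavity says that all drops are nonnegative (Lemma~\ref{l:local}).

Two words of $\cL_k$ are in the same \emph{cell} if they are connected by
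swaps and by replacements of the last letter with a parallel one.  Cells
correspond to flats of rank $k$ in a matroid, and to ideals of size $k$ in a
poset.  For a cell $H$, let $q(H):=\sum_{\ga\in H}q(\ga)$, and let
\[
\varphi(H)\,:=\,q(H)\,\Biggl(\,\sum_{\ga\in H}\frac{q(\ga)}{d(\ga)}\Biggr)^{-1}
\]
be the harmonic mean of the drops in~$H$.  If one of them vanishes, put
$\varphi(H):=0$.

\begin{thm}[Defect bound for interval greedoids, second main theorem]\label{t:harm}
In the setting of Theorem~\ref{t:main}, suppose that $q$ is log-modular.  Then
\begin{equation}\label{eq:harm}
\frac{L(k)^2}{L(k-1)}-L(k+1)\ \ge\ \sum_{\text{\rm cells }H}q(H)\,\varphi(H).
\end{equation}
\end{thm}

\subsection{Equality conditions for interval greedoids}
The first part of the next theorem extends \cite[Thm~1.33]{CP} to $k$-concave
weights.

\begin{thm}[Equality for interval greedoids]\label{t:equality}
Let $\cG$, $k$ and $q$ be as in Theorem~\ref{t:main}.

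\smallskip
\noindent{\rm(a)} We have $\Delta=0$ \underline{if and only if} there is $s>0$
such that $q_{k+1}(\al)=s\,q_k(\al)=s^2q(\al)$ for all $\al\in\cL_{k-1}$.

\smallskip
\noindent{\rm(b)} Let $q$ be log-modular.  Then \eqref{eq:harm} is an equality
\underline{if and only if} there is $\psi:\cL_k\to\rr$ such that
\begin{align}
&d(\ga)\,\psi(\ga)=\varphi(H)\ \text{ for every cell $H$ and every $\ga\in H$,}
\label{eq:E1}\tag{E1}\\
&\textstyle\sum_{\ga\in H}q(\ga)\,\psi(\ga)=q(H)\ \text{ for every cell $H$, and}
\label{eq:E2}\tag{E2}\\
&\textstyle\sum_{x\in\Cnt(\al)}w_\al(x)\,\psi(\al x)\ \text{ is the same for all $\al\in\cL_{k-1}$.}
\label{eq:E3}\tag{E3}
\end{align}
\end{thm}

If all drops are positive, then \eqref{eq:E1} determines $\psi$ and implies
\eqref{eq:E2}, so only \eqref{eq:E3} needs to be checked.

\subsection{Limits of generalization}
One would like \eqref{eq:Curv} to imply log-concavity with no structural
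assumptions.  This is false, even for unweighted antimatroids.

\begin{thm}[No assumption can be removed]\label{t:sharp}
If the interval property or any one of the four properties in
Definition~\ref{d:concave} is omitted, then $\Delta$ can be negative.
Furthermore, for every $k\ge7$ there is an antimatroid for which the weight
$q\equiv1$ has $\Delta<0$, although it satisfies every requirement of
$k$-admissibility except passive-active monotonicity.
\end{thm}

For antimatroids there is a converse to our theorem.  Say that a greedoid has
the \emph{local--global property} if \eqref{eq:Curv} implies $\Delta\ge0$, for
every $k$ and every weight function which depends only on the set of letters.
The \emph{double} of an antimatroid is obtained by replacing each letter with a
chain of two letters, see~\S\ref{ss:converse}.

\begin{thm}[Characterization of poset antimatroids]\label{t:converse}
An antimatroid is a poset antimatroid \underline{if and only if} every
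restriction of its double has the local--global property.
\end{thm}

\subsection{Summary of results and implications}
The inequalities are related as follows:
\[
\text{Thm~\ref{t:main}}\ \Rightarrow\ \text{Thm~\ref{t:harm}}\ \Rightarrow\
\text{Thm~\ref{t:matroid}}\ \Rightarrow\ \text{Thm~\ref{t:CP-matroid}},\qquad
\text{Thm~\ref{t:harm}}\ \Rightarrow\ \text{Thm~\ref{t:poset}},\qquad
\text{Thm~\ref{t:main}}\ \Rightarrow\ \text{Thm~\ref{t:CP}}.
\]

\subsection{Proof ideas}
The combinatorial atlas of \cite{CP} borders $\bN_\al$ with a row and column
for an empty letter, and shows by induction that the bordered matrix has one
positive eigenvalue.  The empty letter is one of the directions of that
induction, which is why assumptions are needed at all lengths.

We take from the atlas the matrices $\bN_\al$, the maps between them, and the
pullback property.  The eigenvalue step is the Bochner argument of Shenfeld
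and van~Handel~\cite{SvH}.  The difference is that we control the border by a
Schur complement, and never move in the direction of the empty letter.  The
border may then have entries of either sign, and we use it to encode an
arbitrary pair $(f,g)$.

\subsection{Paper structure}
Sections~\ref{s:def} and~\ref{s:comb} contain the definitions.  The pullback
property is proved in Section~\ref{s:pull}, the main theorems in
Section~\ref{s:main}, and the equality conditions in Section~\ref{s:equality}.
Section~\ref{s:special} treats matroids and posets, and Section~\ref{s:counter}
the counterexamples.  Sections~\ref{s:hist} and~\ref{s:final} discuss earlier
work and open problems.

\section{Definitions and notations}\label{s:def}

\subsection{Greedoids}
A \emph{greedoid} $\cG=(X,\cL)$ is a nonempty set $\cL$ of \emph{feasible}
words without repeated letters in a finite alphabet~$X$.  It is closed under
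taking prefixes, and has the \emph{exchange property}: if $\al,\be\in\cL$ and
$|\al|>|\be|$, then $\be x\in\cL$ for some letter $x$ of~$\al$.  The
\emph{rank} is the largest length of a feasible word.  The greedoid is
\emph{interval} if $\al x,\,\al\be\ga x\in\cL$ implies $\al\be x\in\cL$.  A
\emph{feasible set} is the set of letters of a feasible word.  The
\emph{restriction} to a feasible set $T$ consists of the feasible words with
all letters in~$T$.

We use the following consequences of the exchange property, see \cite{BZ} and
\cite[\S4]{CP}.  Every feasible word extends to one of length $\rk(\cG)$.
Feasible words with the same letters have the same continuations, so we may
write $\Cnt(S)$ for a feasible set~$S$.  Swaps preserve feasibility.  Being
parallel is an equivalence relation on $\Cnt(\al)$.

The orderings of the independent sets of a matroid form an interval greedoid.
An \emph{antimatroid} is a greedoid whose feasible sets are closed under union
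and include~$X$; it is always interval.  In a \emph{poset antimatroid}, the
feasible sets are the lower ideals of a poset.

\subsection{Hyperbolic matrices}
We write $\one$ for the all-ones vector.  A real symmetric matrix is
\emph{hyperbolic} if it has at most one positive eigenvalue, counted with
multiplicity.  Equivalently, its quadratic form is nonpositive on some
hyperplane.  The next lemma is standard.

\begin{lemma}\label{l:hyp}
Let $\bM$ be hyperbolic and let $\ip h{\bM h}>0$.  Then
$\ip v{\bM v}\ip h{\bM h}\le\ip v{\bM h}^2$ for all~$v$.  If
$\ip v{\bM v}=\ip v{\bM h}=0$, then $\bM v=0$.
\end{lemma}

\begin{proof}
The form is nonpositive on $(\bM h)^\perp$, since otherwise it would be
positive definite on a plane containing~$h$.  Projecting $v$ to this hyperplane
along $h$ gives the inequality.  In the second statement, $v$ is a null vector
of a semidefinite form on $(\bM h)^\perp$.  So $\bM v$ is orthogonal to this
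hyperplane, as well as to~$h$.
\end{proof}

\section{Combinatorics of interval greedoids}\label{s:comb}

\subsection{Properties}
For distinct $x,y\in\Cnt(\al)$, consider the letters $z\notin\Cnt(\al)$ with
$\al xyz\in\cL$.  As in \cite{CP}, let $\Act_\al(x,y)$ be the set of those which
are descendants of both $x$ and $y$, and let $\Pas_\al(x,y)$ be the set of those
which are descendants of neither.

\begin{definition}[$k$-concave weight functions]\label{d:concave}
A weight function $q$ is \emph{$k$-concave} if \eqref{eq:Curv} and the
following three properties hold.

\smallskip\noindent
{\bf 1.} \emph{Symmetry property:}
\begin{equation}\label{eq:Sym}\tag{Sym}
q\text{ is symmetric on $\cL_k$ and on $\cL_{k+1}$.}
\end{equation}
{\bf 2.} \emph{Few descendants property:} for all $\al\in\cL$ with $|\al|\le k-1$,
\begin{equation}\label{eq:Few}\tag{Few}
\Des_\al(x)=\varnothing\ \text{ whenever $x$ is parallel to another continuation of $\al$.}
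\end{equation}
{\bf 3.} \emph{Passive-active property:} for all $\al\in\cL$ with $|\al|\le k-2$
and all distinct $x,y\in\Cnt(\al)$,
\begin{equation}\label{eq:PA}\tag{PA}
K_\al(x,y)\,:=\sum_{z\in\Pas_\al(x,y)}q_{k+1}(\al xyz)\ -
\sum_{z\in\Act_\al(x,y)}q_{k+1}(\al xyz)\ \ge\ 0.
\end{equation}
\end{definition}

By \eqref{eq:Sym}, the matrices $\bN_\al$ and $\bD_\al$ are symmetric, and
$K_\al(x,y)=K_\al(y,x)$.  The function $A=q_{k+1}/q$ is symmetric on~$\cL_k$.

A matroid has no descendants.  In a poset antimatroid, distinct continuations
are never parallel, and a letter available after both $\al x$ and $\al y$ is
available after~$\al$.  So \eqref{eq:Few} and \eqref{eq:PA} hold in both cases,
for every~$q$.  For discrete polymatroids, see \cite[\S4.4]{CP}.

\subsection{Admissible weight functions}\label{ss:admissible}
Three of the six properties in \cite[Def.~3.2]{CP} are continuation invariance,
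few descendants and passive-active monotonicity.  They contain \eqref{eq:Sym},
\eqref{eq:Few} and \eqref{eq:PA}, respectively.  We need the other three only
at words $\al\in\cL_{k-1}$.  They involve a constant $\theta>0$, which is
$c_{k-1}c_{k+1}/c_k^2$ in the notation of~\cite{CP}.  For a parallel class
$C\subseteq\Cnt(\al)$ and $x\in C$, let
\[
b_C\,:=\,\frac{\bN_\al(x,x)}{\theta\,q(\al)\,w_\al(x)^2}\,.
\]
By \eqref{eq:Few}, this is zero when $|C|\ge2$.  The three properties read:
\begin{align}
&q(\al xy)=\theta\,q(\al)\,w_\al(x)\,w_\al(y)\ \text{ for all nonparallel $x,y\in\Cnt(\al)$,}
\label{eq:A1}\\
&b_C\le1\ \text{ for all $C$,}\label{eq:A2}\\
&\text{if $\theta>1$, then all $b_C<1$ and }\
\textstyle(1-\theta^{-1})\sum_C(1-b_C)^{-1}\le1.\label{eq:A3}
\end{align}

\begin{lemma}\label{l:local}
Let $\al\in\cL_{k-1}$, and assume \eqref{eq:Few} and \eqref{eq:A1}.  For
$v\in\rr^{\Cnt(\al)}$, put $s_C:=\sum_{x\in C}w_\al(x)v_x$.  Then
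\begin{equation}\label{eq:local}
\ip v{\bD_\al v}\ =\ \theta\sum_C(1-b_C)\,s_C^2\ -\ (\theta-1)\Bigl(\sum_Cs_C\Bigr)^2.
\end{equation}
If $\theta=1$, then $d(\al x)=(1-b_C)\sum_{y\in C}w_\al(y)$ for all $x\in C$.
In this case, $\bD_\al$ is positive semidefinite if and only if $d(\al x)\ge0$
for all $x\in\Cnt(\al)$.
\end{lemma}

\begin{proof}
The off-diagonal entries contribute
$\theta\bigl((\sum s_C)^2-\sum s_C^2\bigr)$ to $\ip v{\bN_\al v}/q(\al)$, and
the diagonal entries contribute $\theta\sum b_Cs_C^2$.  Since
$\ip{w_\al}v=\sum s_C$, we get~\eqref{eq:local}.  For $\theta=1$ and $x\in C$,
we have $A(\al x)=\sum_{y\notin C}w_\al(y)+b_C\sum_{y\in C}w_\al(y)$, which gives
the formula for the drop.
\end{proof}

\begin{prop}\label{p:admissible}
Every $k$-admissible weight function is $k$-concave.
\end{prop}

\begin{proof}
Only \eqref{eq:Curv} needs proof.  For $\theta\le1$, the form \eqref{eq:local}
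is nonnegative by~\eqref{eq:A2}.  For $\theta>1$, combine \eqref{eq:A3} with the
Cauchy--Schwarz inequality
$(\sum s_C)^2\le\sum(1-b_C)^{-1}\cdot\sum(1-b_C)s_C^2$.
\end{proof}

\section{Pullback property}\label{s:pull}

Let $\al\in\cL$ with $|\al|\le k-1$, and let $x\in\Cnt(\al)$.  Following
\cite[\S8.1]{CP}, define $\bT_x:\rr^{\Cnt(\al)}\to\rr^{\Cnt(\al x)}$ by
\[
(\bT_xv)_y\,:=\,\begin{cases}v_y&\text{if }y\in\Cnt(\al),\\
v_x&\text{if }y\in\Des_\al(x).\end{cases}
\]
Definition \eqref{eq:N} then gives
\begin{equation}\label{eq:Nv}
(\bN_\al v)_x=\sum_{y\in\Cnt(\al x)}q_{k+1}(\al xy)\,(\bT_xv)_y\,,\qquad
(\bN_\al\one)_x=q_{k+1}(\al x)>0.
\end{equation}
The next lemma is the computation behind \cite[Thm~6.1, Lem.~8.5]{CP}, with the
empty letter left out.  We give a direct proof.

\begin{lemma}\label{l:pull}
Let $\cG$ be an interval greedoid, assume \eqref{eq:Sym}, and let
$|\al|\le k-2$.  Then
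\begin{equation}\label{eq:pull}
\sum_{x\in\Cnt(\al)}\ip{\bT_xv}{\bN_{\al x}\bT_xv}\,-\,\ip v{\bN_\al v}
\ =\ \sum_{\{x,y\}}K_\al(x,y)\,(v_x-v_y)^2,
\end{equation}
where the last sum is over unordered pairs of distinct continuations of~$\al$.
\end{lemma}

\begin{proof}
Write $Y:=\Cnt(\al)$.  By \eqref{eq:Nv}, the left side is the sum over all
triples $(x,y,z)$ with $\al xyz\in\cL$, taken with weights $q_{k+1}(\al xyz)$,
of the terms
\[
(\bT_xv)_y\,\bigl((\bT_y\bT_xv)_z-v_x\bigr).
\]
Swaps preserve these weights.  By the interval property, $z\in Y$ implies
$z\in\Cnt(\al x)$.  So the term vanishes outside the following three cases:
\[
\begin{array}{lll}
\text{(i)}&y\in Y,\ \ z\in Y,&\text{with the term }v_y(v_z-v_x);\\[2pt]
\text{(ii)}&y\in\Des_\al(x),\ \ z\in Y,&\text{with the term }v_x(v_z-v_x);\\[2pt]
\text{(iii)}&y\in Y,\ \ z\notin Y\cup\Des_\al(x),\quad&\text{with the term }v_y(v_y-v_x).
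\end{array}
\]
In case (i), both adjacent transpositions of the triple are swaps.  Thus the
weighted set of these triples is invariant under all permutations.  The term
changes sign when $x$ and $z$ are exchanged, so the total is zero.

In case (ii), swap the last two letters and rename them.  This is a bijection
onto the triples with $y\in Y$ and $z\in\Des_\al(x)$, and the term becomes
$v_x(v_y-v_x)$.

We are left with a sum over all triples with $x,y\in Y$ and $z\notin Y$.  The
term is $v_x(v_y-v_x)$ if $z\in\Des_\al(x)$, and $v_y(v_y-v_x)$ otherwise.  Add
the terms of $(x,y,z)$ and $(y,x,z)$.  The result is $(v_x-v_y)^2$, $0$ or
$-(v_x-v_y)^2$, according as $z$ is a descendant of neither, one, or both of $x$
and~$y$.
\end{proof}

\section{Proof of inequalities for interval greedoids}\label{s:main}

In this section and the next, $\cG$ is an interval greedoid, $q$ is $k$-concave,
and $r:=L(k)/L(k-1)$.

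\subsection{Bordered matrices}\label{ss:border}
Fix $f:\cL_{k-1}\to\rr$ and a symmetric $g:\cL_k\to\rr$ with $\cE(f,g)<\infty$.
For feasible words $\al$ of length at most $k$ and at most $k-1$, respectively, let
\[
G(\al):=\sum_{\ga=\al\be\,\in\,\cL_k}q(\ga)\,g(\ga),\qquad
c_\al:=\sum_{\ga=\al\be\,\in\,\cL_{k-1}}q(\ga)\,
\bigl(f(\ga)^2-\bD_\ga^{-1}[\nabla_\ga]\bigr).
\]
For $|\al|\le k-1$, let $\ell_\al\in\rr^{\Cnt(\al)}$ have entries $G(\al x)$, and put
\[
\bM_\al:=\begin{pmatrix}\bN_\al&\ell_\al\\ \ell_\al^{\mathsf T}&c_\al\end{pmatrix},
\qquad
Q_\al(v,t):=\ip v{\bN_\al v}+2t\ip{\ell_\al}v+c_\al t^2.
\]

\begin{prop}\label{p:hyp}
The matrix $\bM_\al$ is hyperbolic for every $\al\in\cL$ with $|\al|\le k-1$.
\end{prop}

\begin{proof}
We use downward induction on $|\al|$.  For $|\al|=k-1$, we have
$\ell_\al=q(\al)\bigl(f(\al)w_\al-\nabla_\al\bigr)$, and therefore
\[
\frac{Q_\al(v,t)}{q(\al)}\,=\,\bigl(\ip{w_\al}v+tf(\al)\bigr)^2\,-\,
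\Bigl(\ip v{\bD_\al v}+2t\ip{\nabla_\al}v+t^2\,\bD_\al^{-1}[\nabla_\al]\Bigr).
\]
The last bracket is nonnegative.  For $t=0$ this is \eqref{eq:Curv}, and for
$t\ne0$ take $u=-v/t$ in the definition of $\bD_\al^{-1}[\nabla_\al]$.  So
$Q_\al$ is nonpositive on a hyperplane.

Now let $|\al|\le k-2$, and suppose that all $\bM_{\al x}$ are hyperbolic.  We
omit the subscript $\al$, and write $m_x:=q_{k+1}(\al x)$.

\smallskip\noindent
\emph{Step 1.}  We claim that for all $v$ and $t$,
\begin{equation}\label{eq:Bochner}
Q(v,t)\ \le\ \sum_xQ_{\al x}(\bT_xv,t)\ \le\ \sum_x\frac{(\bN v+t\ell)_x^2}{m_x}\,.
\end{equation}
For the first inequality, compare the coefficients of powers of~$t$.  The
constant terms are handled by Lemma~\ref{l:pull} and \eqref{eq:PA}.  The
coefficients of $t^2$ agree, since $c=\sum_xc_{\al x}$.  The coefficients of $t$
also agree:
\[
\sum_x\ip{\ell_{\al x}}{\bT_xv}\,=\sum_{\al xy\in\cL}G(\al xy)\,(\bT_xv)_y
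\,=\sum_{\al xy\in\cL}G(\al xy)\,v_x\,=\,\ip\ell v.
\]
In the middle equality we used $G(\al xy)=G(\al yx)$ for $y\in\Cnt(\al)$, which
holds because $qg$ is symmetric on~$\cL_k$.

For the second inequality, let $h:=(\one,0)$.  Applying \eqref{eq:Nv} at $\al x$
and at $\al$ gives
\[
\ip h{\bM_{\al x}h}=m_x>0,\qquad
\ip{(\bT_xv,t)}{\bM_{\al x}h}=(\bN v+t\ell)_x\,.
\]
Now apply Lemma~\ref{l:hyp} to each $\bM_{\al x}$.

\smallskip\noindent
\emph{Step 2.}  We show that $\bN$ is hyperbolic.  First, it is irreducible.
Indeed, $\bN(x,y)>0$ for nonparallel $x$ and $y$, which suffices if there are at
least two parallel classes.  If there is only one class, then each of its
elements $x$ has a descendant, because $|\al x|<\rk(\cG)$.  By \eqref{eq:Few},
the matrix $\bN$ is then a positive $1\times1$ matrix.

By \eqref{eq:Nv}, the matrix $\operatorname{diag}(m)^{-1}\bN$ is stochastic.  It
is similar to a symmetric matrix congruent to~$\bN$.  Let $v$ be an eigenvector
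with eigenvalue~$\lambda$.  Then \eqref{eq:Bochner} at $t=0$ gives
$\lambda\sum m_xv_x^2\le\lambda^2\sum m_xv_x^2$, so $\lambda\le0$ or
$\lambda\ge1$.  By the Perron--Frobenius theorem, the largest eigenvalue is $1$
and is simple.  Hence $\bN$ has exactly one positive eigenvalue.

\smallskip\noindent
\emph{Step 3.}  We add the border.  Let $v\in\ker\bN$.  Then \eqref{eq:Bochner}
at $(sv,1)$ shows that $2s\ip\ell v+c$ is bounded above over all real~$s$.  Thus
$\ell$ is orthogonal to $\ker\bN$, and $\ell=\bN u$ for some~$u$.  Now
\eqref{eq:Bochner} at $(-u,1)$ gives $c-\ip u{\bN u}\le0$.  Since
\[
Q(v,t)\,=\,\ip{v+tu}{\bN(v+tu)}\,+\,t^2\bigl(c-\ip u{\bN u}\bigr),
\]
Step 2 shows that $\bM_\al$ is hyperbolic.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
To prove \eqref{eq:BL}, we may assume that $\cE(f,g)<\infty$.  Subtracting the
same constant from $f$ and $g$ changes neither side, so we may also assume that
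$\Ex g=0$.  For $h=(\one,0)$, we then have
\[
\ip h{\bM_\varnothing h}=L(k+1)>0,\qquad
\ip{(0,1)}{\bM_\varnothing h}=G(\varnothing)=0.
\]
Proposition~\ref{p:hyp} and Lemma~\ref{l:hyp} give $c_\varnothing\le0$.  This
says that $\Ex f^2\le\cE(f,g)$, and \eqref{eq:BL} follows.

Denote by $J(f,g)$ the expression in braces in~\eqref{eq:var}.  By
\eqref{eq:Nv}, the gradient of the pair $(A,A)$ at $\al$ is $\bD_\al\one$.  The
substitution $u\mapsto\one-u$ shows that
\[
\bD^{-1}[\bD\one-b]\,=\,\ip\one{\bD\one}-2\ip\one b+\bD^{-1}[b].
\]
In particular, $\cE(A,A)<\infty$.  For every pair $(f,g)$, we also have
\[
\sum_{\al\in\cL_{k-1}}q(\al)\ip\one{\nabla_\al}\,=\,L(k-1)\,\Ex(Af)-L(k)\,\Ex g.
\]
For the pair $(A,A)$, this equals $L(k-1)\,\Ex A^2-L(k+1)$.  Here and below, the
expectations involving $A$ are over $\cL_{k-1}$, so that $\Ex A=r$.  If
$\cE(f,g)<\infty$, we obtain
\begin{align*}
\cE(A-f,A-g)\,&=\,\Ex A^2-\frac{L(k+1)}{L(k-1)}-2\,\Ex(Af)+2r\,\Ex g+\cE(f,g),\\
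\Var(A-f)\,&=\,\Ex A^2-r^2-2\,\Ex(Af)+2r\,\Ex f+\Var f.
\end{align*}
Subtracting gives
\begin{equation}\label{eq:shift}
\Delta-J(f,g)\ =\ L(k-1)\,\bigl(\cE(A-f,A-g)-\Var(A-f)\bigr).
\end{equation}
The function $A-g$ is symmetric on $\cL_k$, so the right side is nonnegative
by~\eqref{eq:BL}.  It vanishes for $(f,g)=(A,A)$.  Pairs of infinite energy have
$J=-\infty$.  This proves~\eqref{eq:var}.  \qed

\subsection{Proof of Theorem~\ref{t:harm}}\label{ss:harm}
Let $V$ be the vector space of pairs $(f,\eta)$, where $f:\cL_{k-1}\to\rr$, the
function $\eta:\cL_k\to\rr$ is constant on cells, and
\begin{equation}\label{eq:constraint}
f(\al)+\eta(\al x)=0\qquad\text{whenever }d(\al x)=0.
\end{equation}
Take $(f,\eta)\in V$ and $g=-\eta$, which is symmetric.  Fix $\al\in\cL_{k-1}$.
On a parallel class $C$, the numbers $d(\al x)$ and $f(\al)+\eta(\al x)$ have
constant values $d_C$ and~$a_C$.  Put $w_C:=\sum_{x\in C}w_\al(x)$.  By
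Lemma~\ref{l:local},
\[
\bD_\al^{-1}[\nabla_\al]\,=\,\sum_C\ \sup_{s_C\in\rr}
\Bigl(2a_Cs_C-\frac{d_C}{w_C}\,s_C^2\Bigr)\,=\sum_{C\,:\,d_C>0}\frac{w_C\,a_C^2}{d_C}\,.
\]
Therefore,
\begin{equation}\label{eq:J}
\begin{split}
J(f,-\eta)\ =\ &2r\sum_{\al\in\cL_{k-1}}q(\al)f(\al)\,+\,2\sum_Hq(H)\,\eta(H)\,+\,L(k-1)\Var f\\
&-\sum_{\al x\in\cL_k\,:\,d(\al x)>0}\frac{q(\al x)}{d(\al x)}\,\bigl(f(\al)+\eta(\al x)\bigr)^2.
\end{split}
\end{equation}
The pair $(0,\varphi)$ lies in $V$, and \eqref{eq:J} gives
$J(0,-\varphi)=\sum_Hq(H)\varphi(H)$.  Now \eqref{eq:harm} follows
from~\eqref{eq:var}.  \qed

\section{Proof of equality conditions for interval greedoids}\label{s:equality}

\subsection{Proof of Theorem~\ref{t:equality}(a)}
The $\Leftarrow$ direction follows by summing over $\cL_{k-1}$.  Conversely,
$\Delta=0$ means that
\begin{equation}\label{eq:geom}
q_{k+1}(\al)\,=\,r\,q_k(\al)\,=\,r^2q_{k-1}(\al)
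\end{equation}
holds for $\al=\varnothing$.  It suffices to show that if \eqref{eq:geom} holds
for a word $\al$ with $|\al|\le k-2$, then it holds for all $\al x\in\cL$.

Take $f=g=1$ in \S\ref{ss:border}, so that $G=q_k$ and $c_\al=q_{k-1}(\al)$.  For
$v=(\one,-r)$ and $h=(\one,0)$, equation \eqref{eq:geom} gives
$\ip v{\bM_\al v}=\ip v{\bM_\al h}=0$.  By Lemma~\ref{l:hyp} we have $\bM_\al v=0$,
so $q_{k+1}(\al x)=r\,q_k(\al x)$ for all~$x$.  The same lemma for $\bM_{\al x}$
gives $q_{k-1}(\al x)\,q_{k+1}(\al x)\le q_k(\al x)^2$, and hence
$r\,q_{k-1}(\al x)\le q_k(\al x)$.  By \eqref{eq:geom}, the sum of these
inequalities over $x$ is an equality.  So each of them is an equality.  \qed

\subsection{Proof of Theorem~\ref{t:equality}(b)}
Suppose that \eqref{eq:harm} is an equality.  Then $(0,\varphi)$ maximizes the
quadratic function \eqref{eq:J} subject to the linear
constraints~\eqref{eq:constraint}.  For each $\ga$ with $d(\ga)=0$, write the
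corresponding Lagrange multiplier as $2q(\ga)\psi(\ga)$.  For $\ga\in H$ with
$d(\ga)>0$, put $\psi(\ga):=\varphi(H)/d(\ga)$.  Then \eqref{eq:E1} holds.
Differentiating in $\eta(H)$ gives \eqref{eq:E2}.  Differentiating in $f(\al)$
gives $\sum_xq(\al x)\psi(\al x)=r\,q(\al)$, which implies~\eqref{eq:E3}.

Conversely, let $\psi$ satisfy \eqref{eq:E1}--\eqref{eq:E3}.  Summing
\eqref{eq:E3} with weights $q(\al)$ and using \eqref{eq:E2}, we see that the
constant in \eqref{eq:E3} is~$r$.  The function $A$ is constant on cells, by
\eqref{eq:Sym} and Lemma~\ref{l:local}.  Hence
\begin{align*}
\sum_Hq(H)\varphi(H)\,&=\sum_{\al x\in\cL_k}q(\al x)\,\psi(\al x)\,\bigl(A(\al)-A(\al x)\bigr)\\
&=\,r\sum_{\al\in\cL_{k-1}}q(\al)A(\al)-\sum_Hq(H)A(H)\,=\,rL(k)-L(k+1),
\end{align*}
which is $\Delta$.  \qed

\section{Proof of matroid and poset antimatroid inequalities}\label{s:special}

In both cases we take $q(\al):=\prod_{x\in\al}\om(x)$.  This weight is symmetric
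and log-modular, and \eqref{eq:Few} and \eqref{eq:PA} hold.  So it is $k$-concave
once the drops are nonnegative.

\subsection{Proof of Theorem~\ref{t:matroid}}
Suppose first that $k<\rk(\cM)$ and that the $F_i$ are all the flats of rank~$k$.
Swaps generate all orderings of an independent set, and any two bases of a flat
are connected by single exchanges.  Thus a cell consists of the ordered bases of
a flat $H$ of rank~$k$.  For $\al x$ in this cell, $d(\al x)>0$ is the sum of
$\om(y)$ over all $y\in H\cap\Cnt(\al)$.  It follows that
\[
q(H)=k!\,I_H(k),\qquad\sum_{\ga\in H}\frac{q(\ga)}{d(\ga)}=(k-1)!\,I_H(k-1),\qquad
\varphi(H)=\frac{k\,I_H(k)}{I_H(k-1)}\,.
\]
Also $L(j)=j!\,I(j)$, so $\Delta=k\cdot k!\,\delta_k(\cM)$, and \eqref{eq:harm}
becomes~\eqref{eq:flats}.  For $\psi=\varphi/d$, the sum in \eqref{eq:E3} is the
sum of $\varphi(H)$ over the flats $H$ containing the letters of~$\al$.  This
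gives the equality condition.

Now consider a general family.  Add to it every flat of rank $k$ which lies in
no~$F_i$.  This preserves the assumption on intersections, and each new flat adds
a positive term to the right side of~\eqref{eq:super}.  So we may assume that each
independent $k$-set lies in exactly one~$F_i$.  If the family is $\{X\}$, there is
nothing to prove.  Otherwise all $F_i$ are proper flats.

Let $\cM'$ consist of the independent sets of $\cM$ of size at most $k$, and those
of size $k+1$ which lie in no~$F_i$.  For an independent $k$-set $S\subseteq F_i$
and $x\notin S$, the set $S+x$ belongs to $\cM'$ exactly when $x\notin F_i$.  Every
$(k+1)$-set in $\cM'$ contains such an $x$, so the exchange property holds.  Thus
$\cM'$ is a matroid of rank $k+1$, and its flats of rank $k$ are the~$F_i$.
Passing to $\cM'$ changes none of the weighted counts in sizes $k-1$ and~$k$, and
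it replaces $I(k+1)$ with $I(k+1)-\sum_iI_{F_i}(k+1)$.  Hence \eqref{eq:flats} for
$\cM'$ is \eqref{eq:super} for $\cM$, and the equality conditions correspond.  \qed

\subsection{Proof of Theorem~\ref{t:poset}}
The linear extensions of a poset are connected by swaps, so the cells correspond
to the lower ideals $S$ of size~$k$.  Exactly $e(S-x)$ words of this cell end with
a given $x\in\max(S)$.  Each of them has weight $\om(S)$ and drop $d(S,x)\ge0$.
Now apply Theorem~\ref{t:harm}.  \qed

\section{Counterexamples}\label{s:counter}

\subsection{A necessary condition}
Let $\cG$ be any greedoid of rank $|X|\ge2$, and let $k=|X|-1$.  Write $e(S)$ for
the number of feasible words with letter set~$S$, and let
$Y:=\{x:X-x\text{ is feasible}\}$.  Define a symmetric matrix $\bB$ indexed by $Y$:
\[
\bB(x,y):=e(X-x-y)\quad\text{for }x\ne y,\qquad
\bB(x,x):=\sum_{z\notin Y}e(X-x-z).
\]

\begin{lemma}\label{l:reverse}
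If $\bB$ is not hyperbolic, then some weight function depending only on the set
of letters satisfies \eqref{eq:Curv} and has $\Delta<0$.
\end{lemma}

\begin{proof}
The form of $\bB$ is positive at some vector $a$ orthogonal to $\bB\one$.  Then
$\ip a{\bB\one}^2<\ip a{\bB a}\ip\one{\bB\one}$.  Adding a multiple of $\one$ to
$a$ does not change the difference of the two sides, so we may assume that all
$a_x>0$.  For $x,y\in Y$ and $z\notin Y$, put
\[
q(X):=1,\qquad q(X-x):=a_x,\qquad q(X-x-y):=2a_xa_y,\qquad q(X-x-z):=a_x^2,
\]
whenever these sets are feasible.  This covers all feasible sets of size at least
$k-1$; give the others weight~$1$.

At $X-x-z$, the matrix $\bD_\al$ is the $1\times1$ zero matrix.  At $X-x-y$, it
equals $vv^{\mathsf T}$ with $v=\bigl(\frac1{2a_x},-\frac1{2a_y}\bigr)$.  So
\eqref{eq:Curv} holds.  Since $(\bB\one)_x=e(X-x)$, we have
$L(k-1)=\ip a{\bB a}$, $L(k)=\ip a{\bB\one}$ and $L(k+1)=\ip\one{\bB\one}$.
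\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}
We give one example for each assumption.

\smallskip\noindent
\emph{Without \eqref{eq:PA}.}  Let $k\ge7$, let $X=\{x,y,u_1,\dots,u_{k+1}\}$, and
let $q\equiv1$.  Suppose that a feasible word $\al$ contains $m$ of the letters
$u_j$.  We may append an unused letter according to these rules:
\begin{itemize}
\item $x$ is always allowed, and $y$ is allowed if $x\in\al$;
\item $u_j$ is allowed if $j\le m+1$, or if $y\in\al$ and $j\le\min\{m+2,\,k-2\}$.
\end{itemize}
The rules are monotone in the set of used letters, so they define an antimatroid.

A feasible word $\al$ with $|\al|\le k$ has one continuation if $y\in\al$ and
$|\al|\ge k-1$.  Otherwise it has two.  So the number of continuations never
increases in this range, and for $|\al|<k$ each continuation has at most one
descendant.  With the constant scale sequence, all requirements of
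$k$-admissibility other than passive-active monotonicity therefore hold.  In
particular, \eqref{eq:Sym}, \eqref{eq:Few} and \eqref{eq:Curv} hold.

For $j\le k$, exactly $j+1$ feasible words of length $j$ avoid~$y$: the letters
$u_i$ come in order, and $x$ is either absent or in any position.  Hence
\[
L(k-1)=2^{k-1},\qquad L(k)=2^{k-1}+k,\qquad L(k+1)=2^{k-1}+2k+1,
\]
and $L(k)^2-L(k-1)L(k+1)=k^2-2^{k-1}<0$.

\smallskip\noindent
\emph{Without the interval property.}  The sets
\[
\varnothing,\quad a,\ x,\ y,\quad ab,\ ax,\ ay,\quad abx,\ aby,\quad abxy
\]
are the feasible sets of a greedoid.  Let $k=3$.  The only distinct parallel
letters are $x$ and $y$, at the words $\varnothing$ and~$a$, and they have no
descendants there.  All sets $\Act_\al$ are empty.  So \eqref{eq:Few} and
\eqref{eq:PA} hold for every weight.  We have
$\bB=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and
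Lemma~\ref{l:reverse} applies.

\smallskip\noindent
\emph{Without \eqref{eq:Few}.}  Take the prefixes of $xab$ and $yab$, with $k=2$.
Let $q=1$, except that $q(ya)=2$ and $q(yab)=4$.  There are no swaps, all sets
$\Act_\al$ are empty, and $\bD_x=\bD_y=0$.  The numbers $L(1),L(2),L(3)$ are $2,3,5$.

\smallskip\noindent
\emph{Without \eqref{eq:Sym}.}  Take the poset antimatroid formed by the prefixes
of $xyab$ and $yxab$, with $k=3$.  Let $q=1$, except that $q(yxa)=2$ and
$q(yxab)=4$.  Then $\bD_{xy}=\bD_{yx}=0$, and the numbers $L(2),L(3),L(4)$ are $2,3,5$.

\smallskip\noindent
\emph{Without \eqref{eq:Curv}.}  Fix $\lambda>1$, and take two disjoint chains
with $k+1$ elements each.  Give weight $1$ to all elements of the first chain, and
weight $\lambda^{2i-1-k}$ to the $i$-th element of the second.  Then
$L(m)=\sum_j\binom mj\lambda^{j(j-k)}$ for $m\le k+1$.  Thus $L(k-1)\ge1$ and
$L(k+1)\ge\lambda^{k+1}$, while $L(k)\le2(1+\lambda^{-k/2})^k$.  So
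$L(k)^2/\bigl(L(k-1)L(k+1)\bigr)\to0$ as $k\to\infty$, even though \eqref{eq:CM}
fails only by the factor~$\lambda^2$.  \qed

\subsection{Proof of Theorem~\ref{t:converse}}\label{ss:converse}
The \emph{double} of an antimatroid has letters $x'$ and $x''$ for $x\in X$.  Its
feasible sets are $U'\cup V''$, where $V$ is feasible and
$V\subseteq U\subseteq V\cup\Cnt(V)$.  These sets are closed under union, and each
nonempty one stays feasible after removing a suitable letter.  So they form an
antimatroid.

The double of a poset antimatroid comes from the poset in which each $x$ is
replaced with a chain $x'\prec x''$.  Its restrictions are poset antimatroids, and
they have the local--global property by Theorem~\ref{t:main}.

Conversely, suppose that all restrictions of the double have this property.  We
claim that
\begin{equation}\label{eq:diamond}
T,\ T-x,\ T-y\ \text{ feasible}\quad\Longrightarrow\quad T-x-y\ \text{ feasible},
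\end{equation}
for distinct $x,y\in T$.  If not, restrict the double to $R:=T'\cup T''$.  The sets
$R-x''$ and $R-x''-x'$ are feasible, while $R-x'$ is not.  Hence
$\bB(x'',x'')>0$, and similarly $\bB(y'',y'')>0$.  The set $R-x''-y''$ is not
feasible, so $\bB(x'',y'')=0$.  Thus $\bB$ has two positive eigenvalues, and
Lemma~\ref{l:reverse} gives a contradiction.

Next, if $U\subseteq T$ and $T-x$ are feasible, then so is $U\smallsetminus\{x\}$.
This is clear if $U=T$ or $x\notin U$.  Otherwise, choose $y\in T\smallsetminus U$
with $T-y$ feasible, apply \eqref{eq:diamond}, and use induction on
$|T\smallsetminus U|$.  Given feasible $U$ and $V$, apply this along a chain of
feasible sets descending from $U\cup V$ to $V$ one letter at a time.  It shows that
$U\cap V$ is feasible.  So the feasible sets form a sublattice of $2^X$ which
contains a maximal chain.  By Birkhoff's representation theorem, they are the lower
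ideals of a poset on~$X$.  \qed

\section{Historical remarks}\label{s:hist}

\subsection{}
Log-concavity of the numbers $I(k)$ was proved by Adiprasito, Huh and
Katz~\cite{AHK}, and the strong Mason inequality in \cite{ALOV,BH}.  Later work
includes coefficientwise versions \cite{A+,CCLW} and an extension to the
intersection of two matroids~\cite{Sch}.  For interval greedoids, we know of no
earlier improvement of Theorem~\ref{t:CP}.  Leake, Lindberg and
Oveis~Gharan~\cite{LLO} prove a related log-concavity theorem for path complexes,
under a spectral assumption on links of codimension two at all ranks.

\subsection{}\label{ss:hist-flats}
The closest result for matroids is the weighted inequality for flats of Dong, Liu
and Mao \cite[Thm~1.3]{DLM}, proved using the Hodge--Riemann relations.  Its
weights are coefficients of reduced characteristic polynomials, and the authors
recover the strong Mason inequality from it.  For the free coextension of~$\cM$,
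these coefficients count the independent sets of~$\cM$, see~\cite{Bry}.  On the
flats through the new element, their inequality then becomes \eqref{eq:BL} for
$\cM$ with unit weights and for functions of flats.  Combined with
\eqref{eq:shift}, this is a second way to obtain~\eqref{eq:flats}.  So we do not
claim this case of \eqref{eq:BL} as new.  What Theorem~\ref{t:main} adds to it is
greedoids with descendants, and weights which are not products.  A related
Poincar\'e inequality for hyperplanes and colines appears in \cite[Lem.~3.3]{NBC}.

\subsection{}
Brascamp and Lieb~\cite{BL} bound the variance under a log-concave density by an
energy which involves the inverse Hessian, and they deduce that marginals are
log-concave.  The passage from \eqref{eq:BL} to $\Delta\ge0$ follows the same
pattern.  A discrete version with a local curvature matrix, for measures on
downward closed subsets of $\mathbb N^d$, was obtained by Chen and Wang
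\cite[Thm~3.12]{CW}.  The eigenvalue argument in Step~2 of
Proposition~\ref{p:hyp} comes from \cite{SvH} through \cite[\S5]{CP}.  It is also
the mechanism of Oppenheim's trickle-down theorem~\cite{Opp}.

\section{Final remarks and open problems}\label{s:final}

\subsection{}
Theorem~\ref{t:converse} does not decide whether one given greedoid has the
local--global property.  By Lemma~\ref{l:reverse}, if all restrictions of an
antimatroid have this property, then all their matrices $\bB$ are hyperbolic.  Is
the converse true?

\subsection{}
Does \eqref{eq:super} hold for arbitrary subsets $F_i$ whose pairwise
intersections have rank less than~$k$?  Our construction of $\cM'$ uses the
assumption that they are flats.

\end{document}
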